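\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Id}{\mathrm{Id}}

\title{Polynomial numerical index 1 is decided in degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if the polynomial numerical index of order 2 of an
arbitrary Banach space equals 1, then so do the indices of all orders
and, in the complex case, the holomorphic numerical index. A real space
of this kind is one-dimensional or has the Daugavet property. In a
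complex one, each extreme point of the dual ball spans an $L$-summand or
is a weak-$*$ limit of extreme points which are asymptotically
$L$-orthogonal to the whole dual. In particular, the only such spaces
with the Radon-Nikod\'ym property are $\R$ and the complex spaces
$\ell_\infty^m$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a nonzero real or complex Banach space with closed
unit ball $B_X$, unit sphere $S_X$ and dual $X^*$. All polynomials are
continuous, and they are homogeneous only when we say so. For a bounded
map $F:B_X\to X$, let $\|F\|$ and $\|F\|_S$ be the suprema of $\|F(x)\|$
over $B_X$ and over $S_X$. The two agree for homogeneous polynomials
and, in the complex case, for all polynomials. The {\bf numerical
radius} of $F$ (see \cite{H}) can be written as
\[ v(F)=\sup\{\re f(F(x)) : x\in S_X,\ f\in S_{X^*},\ |f(x)|=1\}. \]
The {\bf polynomial numerical index of order $k$}, denoted by
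$n^{(k)}(X)$, is the infimum of $v(P)$ over the $k$-homogeneous
polynomials $P:X\to X$ of norm one. It was introduced in \cite{CGKM},
and it satisfies $n^{(k+1)}(X)\le n^{(k)}(X)\le 1$. For complex $X$, let
$A_b(B_X:X)$ consist of the bounded continuous maps $B_X\to X$ which are
holomorphic in the open ball, and $A_u(B_X:X)$ of the uniformly
continuous ones among them. The {\bf holomorphic numerical index}
$n_u(X)$ is the infimum of $v$ over the unit sphere of $A_u(B_X:X)$.

Kadets, Mart\'{\i}n and Pay\'a \cite{KMP} asked for a description of the
complex spaces with $n^{(k)}(X)=1$ for all $k\ge2$, and whether a real
space with $n^{(2)}(X)=1$ has to be $\R$. Lee \cite{L} treated spaces
with the Radon-Nikod\'ym property. He proved that for them
$n^{(k)}(X)=1$ exactly when $|f(x)|=1$ for all extreme points $f$ of
$B_{X^*}$ and all points $x$ at which some scalar $k$-homogeneous
polynomial strongly attains its norm. He gave a parallel criterion for
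$n_u(X)=1$ and answered the second question affirmatively in finite
dimensions.

Explicit lists of spaces were later found under lattice assumptions.
Kim and Lee \cite{KL} showed that $\ell_\infty^m$ is the only complex
$m$-dimensional space with an absolute norm and $n^{(2)}(X)=1$. Lee,
Mart\'{\i}n and Mer\'{\i} \cite{LMM} considered absolute norms on spaces
which have the Radon-Nikod\'ym property or are Asplund, and Lee and
Mart\'{\i}n \cite{LM} considered spaces with a 1-unconditional basis.
In these classes only $\R$ and the complex spaces $\ell_\infty^m$ and
$c_0(\Lambda)$ occur.

Recall that $X$ has the {\bf Daugavet property} \cite{KSSW} if
$\|\Id+T\|=1+\|T\|$ for every rank-one operator $T$ on $X$. Dantas,
Mart\'{\i}n and Perreau \cite{DMP} proved that this equation then extends
to all weakly compact polynomials. A weaker property which still
excludes the Radon-Nikod\'ym property in dimension greater than one is
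studied in \cite{LLMPR}.

Our main result, Theorem~\ref{thm:main}, states that in every Banach
space the conditions $n^{(k)}(X)=1$, $k=2,3,\dots$, are equivalent to
each other and, in the complex case, to $n_u(X)=1$. More precisely,
\[ 1-n^{(k)}(X)\le C_k\,\bigl(1-n^{(2)}(X)\bigr)^{1/15}, \]
where $C_k$ depends only on $k$. The order 2 cannot be lowered to 1,
since $n^{(2)}(\ell_1^2)<1=n^{(1)}(\ell_1^2)$ over either field
\cite{KL,L}. We then describe the geometry that these conditions force,
again with no assumption on $X$ (Theorems~\ref{thm:real}
and~\ref{thm:complex}). As a consequence, for each single $k\ge2$ the
spaces in Lee's theorem are just $\R$ and the complex spaces
$\ell_\infty^m$, and one slice of diameter less than 2 can replace the
Radon-Nikod\'ym property (Theorem~\ref{thm:class}).

The geometry is expressed through two kinds of extreme points. We write
$\Omega$ for the set of extreme points of $B_{X^*}$ with the weak-$*$
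topology.

\begin{definition}
A point $f\in\Omega$ is an {\bf atom} if it spans an $L$-summand of
$X^*$, that is, if there is $e_f\in X^{**}$ such that $e_f(f)=1$ and
\[ \|g\|=|e_f(g)|+\|g-e_f(g)f\|\qquad(g\in X^*). \]
It is {\bf diffuse} if it is the weak-$*$ limit of a net $(f_\tau)$ in
$\Omega$ such that
\[ \lim_\tau\|g+f_\tau\|=\|g\|+1\qquad(g\in X^*). \]
\end{definition}

A point may be of both kinds, as the evaluations on $C[0,1]$ are. A
{\bf slice} of $B_X$ is a set $\{x\in B_X:\re l(x)>1-\alpha\}$ with
$l\in S_{X^*}$ and $\alpha>0$. By Choquet's lemma, every nonempty open
subset of $\Omega$ contains a set
\[ \Omega(y,\alpha)=\{f\in\Omega:\re f(y)>1-\alpha\},
\qquad y\in S_X,\ 0<\alpha<1. \]
The open unit disc and the unit circle in $\C$ are denoted by $\D$ and
$\T$.

\section{Main results}

We use the Bishop-Phelps-Bollob\'as theorem in the following form
\cite{CKMMR}. If $0<\epsilon<2$, $x\in B_X$, $f\in B_{X^*}$ and
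$\re f(x)>1-\epsilon^2/2$, then there are $x_1\in S_X$ and
$f_1\in S_{X^*}$ with $f_1(x_1)=1$, $\|x-x_1\|<\epsilon$ and
$\|f-f_1\|<\epsilon$.

\begin{lemma}\label{lem:bpb}
If $P:B_X\to X$ is $L$-Lipschitz, $x\in B_X$ and $f\in B_{X^*}$, then
\[ |f(P(x))|\le v(P)+(L+\|P\|_S)\sqrt{2-2|f(x)|}. \]
\end{lemma}
\begin{proof}
Rotating $f$, we may assume $f(x)\ge0$. For
$\sqrt{2-2f(x)}<\epsilon<2$ and $x_1,f_1$ as above,
$|f(P(x))|\le|f(P(x_1))|+L\epsilon\le
|f_1(P(x_1))|+(L+\|P\|_S)\epsilon$.
\end{proof}

The next proposition is the key step. We almost maximize $\re f(P(x))$
after adding a small multiple of $|f(x)|^2$, much as one does in proofs
of maximum principles for second order equations. A quadratic polynomial
built from the Taylor expansion at $x$ then shows that $|f(x)|$ must be
close to 1.

\begin{proposition}\label{prop:key}
For every $L\ge1$ there is a constant $C(L)$ with the following
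property. Let $X$ be a real or complex Banach space, and let $P:X\to X$
be a polynomial with $\|P\|_S=1$ whose first three Fr\'echet derivatives
are bounded by $L$ on $B_X$. Then
\[ v(P)\ge 1-C(L)\bigl(1-n^{(2)}(X)\bigr)^{1/15}. \]
\end{proposition}
\begin{proof}
The constants in the symbols $O(\cdot)$ below depend only on $L$. We
shall find $t_0\in(0,1)$, depending only on $L$, such that
\begin{equation}\label{eq:goal}
v(P)\ge1-O(t^{1/5})\quad\mbox{whenever}\quad
0<t\le t_0\ \mbox{ and }\ n^{(2)}(X)\ge1-t^3.
\end{equation}
This suffices. Indeed, put $\delta=1-n^{(2)}(X)$. If $\delta=0$ we let
$t\to0$, and if $0<\delta\le t_0^3$ we take $t=\delta^{1/3}$. If
$\delta>t_0^3$, the assertion is trivial once $C(L)\ge t_0^{-1/5}$.

Fix $t$ as in \eqref{eq:goal}, put $\epsilon=t^{1/5}$, and let
\[ m=\sup\{\re f(P(w))+\epsilon|f(w)|^2: w\in S_X,\ f\in B_{X^*}\}. \]
Then $1\le m\le2$. Choose $x\in S_X$ and $f_0\in B_{X^*}$ such that
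\begin{equation}\label{eq:almost}
\re f_0(P(x))+\epsilon|f_0(x)|^2>m-t^3 ,
\end{equation}
and set
\[ a=f_0(x),\qquad R(w)=P(w)+2\epsilon\bar a\,w,\qquad
M=m+\epsilon|a|^2\in[1,3]. \]
The first three derivatives of $R$ are bounded by $L+2$ on $B_X$.
Expanding the square, we obtain from the definition of $m$ that
\begin{equation}\label{eq:max}
\re f(R(w))+\epsilon|f(w)-a|^2\le M\qquad(w\in S_X,\ f\in B_{X^*}),
\end{equation}
and from \eqref{eq:almost} that $\|R(x)\|\ge\re f_0(R(x))>M-t^3$.

Take $l\in S_{X^*}$ with $l(x)=1$, write $Hu=u-l(u)x$, and define a
2-homogeneous polynomial $Q:X\to X$ by
\[ Q(u)=2\,l(u)^2R(x)+t\,l(u)\,DR(x)(Hu)+\frac{t^2}{2}D^2R(x)(Hu,Hu). \]
Since $Q(x)=2R(x)$, we have $v(Q)\ge2(1-t^3)(M-t^3)\ge2M-8t^3$. Hence
there are $u\in S_X$ and $f\in S_{X^*}$ with
\begin{equation}\label{eq:Q}
|f(u)|=1,\qquad \re f(Q(u))\ge2M-9t^3 .
\end{equation}
Multiplying first $u$ and then $f$ by scalars of modulus one, we may
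assume that $s=l(u)$ lies in $[0,1]$. Put $\sigma=1-s$. As
$Q(u)=2s^2R(x)+O(t)$, we get $s^2\re f(R(x))\ge1-O(t)$. So, if $t_0$ is
small enough,
\begin{equation}\label{eq:half}
\re f(R(x))\ge 1/2 .
\end{equation}

The point $w_0=x+t(u-x)$ belongs to $B_X$, and $l(w_0)=1-t\sigma>0$.
Therefore $w=w_0/\|w_0\|$ satisfies $\|w-w_0\|\le t\sigma$. By Taylor's
formula,
\[ R(w)=R(x)+t\,DR(x)(u-x)+\frac{t^2}2D^2R(x)(u-x,u-x)+O(t^3+t\sigma). \]
Because $l(u)=1-\sigma$ and $Hu=(u-x)+\sigma x$, this gives
\[ R(x)+R(w)=Q(u)+2(1-s^2)R(x)+O(t^3+t\sigma). \]
Apply $\re f$ to this identity. By \eqref{eq:max}, the left side becomes
at most
\[ 2M-\epsilon|f(x)-a|^2-\epsilon|f(w)-a|^2. \]
By \eqref{eq:Q}, \eqref{eq:half} and $1-s^2\ge\sigma$, the right side
becomes at least $2M+\sigma-O(t^3+t\sigma)$. If $t_0$ is small enough,
the term $O(t\sigma)$ is at most $\sigma/2$, and so
\[ \epsilon|f(x)-a|^2+\epsilon|f(w)-a|^2+\sigma/2=O(t^3). \]
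Now $t(f(u)-a)=(f(w_0)-a)-(1-t)(f(x)-a)$ and $|f(u)|=1$. Hence
\[ 1-|a|\le|f(u)-a|\le\frac{|f(w)-a|+t\sigma+|f(x)-a|}{t}
=O\bigl(\sqrt{t/\epsilon}\,\bigr)=O(t^{2/5}). \]
Finally, $\re f_0(P(x))\ge1-t^3-\epsilon$ by \eqref{eq:almost}. So
Lemma~\ref{lem:bpb}, applied to $x$ and $f_0$, yields \eqref{eq:goal}.
\end{proof}

\begin{theorem}\label{thm:main}
For a real or complex Banach space $X$, the following conditions are
equivalent.
\begin{enumerate}
\item $n^{(k)}(X)=1$ for some $k\ge2$.
\item $n^{(k)}(X)=1$ for all $k\ge1$.
\item $v(P)=\|P\|_S$ for every polynomial $P:X\to X$.
\end{enumerate}
If $X$ is complex, they are also equivalent to each of the next two.
\begin{enumerate}
\setcounter{enumi}{3}
\item $n_u(X)=1$.
\item $v(F)=\|F\|$ for every $F\in A_b(B_X:X)$.
\end{enumerate}
Moreover, for each $k\ge2$ there is a constant $C_k$ such that every
Banach space $X$ satisfies
$1-n^{(k)}(X)\le C_k(1-n^{(2)}(X))^{1/15}$.
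\end{theorem}
\begin{proof}
By the polarization inequality, Proposition~\ref{prop:key} applies with
$L=k^{k+3}/k!$ to every $k$-homogeneous polynomial of norm one. This
proves the last assertion. Condition (1) gives $n^{(2)}(X)=1$, and then
(3) follows from Proposition~\ref{prop:key}, since the derivatives of a
polynomial are bounded on $B_X$. The implications
$(3)\Rightarrow(2)\Rightarrow(1)$ and $(5)\Rightarrow(4)\Rightarrow(1)$
are trivial.

Let $X$ be complex and satisfy (3), and let $F\in A_b(B_X:X)$. For
$0<r<1$ the map $F_r(x)=F(rx)$ is the uniform limit on $B_X$ of its
Taylor polynomials, so $v(F_r)=\|F_r\|$. Suppose that $x\in S_X$,
$f\in S_{X^*}$ and $|f(x)|=1$. The function
$\lambda\mapsto f(F(\lambda x))$ has modulus at most $v(F)$ on $\T$, and
hence also at $\lambda=r$. Thus $v(F)\ge v(F_r)=\|F_r\|$, and (5) follows
as $r\to1$.
\end{proof}

We turn to the geometry of these spaces, beginning with real scalars.

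\begin{theorem}\label{thm:real}
Let $X$ be a real Banach space with $\dim X\ge2$ and $n^{(2)}(X)=1$.
Then $X$ has the Daugavet property, and every point of $\Omega$ is
diffuse.
\end{theorem}
\begin{proof}
Fix $y\in S_X$, $l\in S_{X^*}$ and $0<\alpha<1/2$. Let
$\phi:[-1,1]\to[0,1]$ be continuous, equal to 0 on $[-1,1-2\alpha]$ and
to 1 on $[1-\alpha,1]$. The map
\[ F(u)=\phi(l(u))\,y+\alpha u \]
is a uniform limit of polynomials on $B_X$, so $v(F)=\|F\|_S$ by
Theorem~\ref{thm:main}.

Take $f_0\in S_{X^*}$ with $f_0(y)=1$, and $x_0$ with $\|x_0\|<1$ and
$l(x_0)>1-\alpha$. Since $\dim X\ge2$, some chord of $B_X$ through $x_0$
has its direction in $\ker l$. As $f_0(x_0)>-1$, one endpoint $x\in S_X$
of this chord satisfies $f_0(x)>-1$. Then
$\|F(x)\|\ge1+\alpha f_0(x)>1-\alpha$. Consequently there are $u\in S_X$
and $f\in S_{X^*}$ with $f(u)=\pm1$ and
\[ \phi(l(u))f(y)+\alpha f(u)>1-\alpha. \]
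This inequality rules out $f(u)=-1$, and we conclude that
\[ f(u)=1,\qquad l(u)>1-2\alpha,\qquad f(y)>1-2\alpha. \]
Replacing $f$ by an extreme point of the face $\{h\in B_{X^*}:h(u)=1\}$
at which $h(y)$ is maximal, we may assume that $f\in\Omega(y,2\alpha)$.

For $T=l(\cdot)y$ we get $\|\Id+T\|\ge f(u+Tu)>1+(1-2\alpha)^2$. Hence
$\|\Id+T\|=2$ for all rank-one $T$ of norm one, which is equivalent to
the Daugavet property. We also get $\|\rho l+f\|\ge1+(1-2\alpha)\rho$
for $\rho\ge0$. By Choquet's lemma, each of the open sets
$\{f\in\Omega:\|g+f\|>\|g\|+1-\epsilon\}$, where $g\in X^*$ and
$\epsilon>0$, is therefore dense in $\Omega$. So are their finite
intersections, and thus every point of $\Omega$ is diffuse.
\end{proof}

The complex case needs some preparation. Let $E$ be a finite dimensional
subspace of $X^*$. For $x\in X$ we write $x|_E\in E^*$ for the evaluation
at $x$. We call a polynomial $P:X\to X$ {\bf elementary} if
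\begin{equation}\label{eq:elem}
P(x)=p_0(x|_E)\,x+\sum_{i=1}^m p_i(x|_E)\,y_i
\end{equation}
for some such $E$, vectors $y_i\in X$ and scalar polynomials $p_i$ on
$E^*$.

Give $E\times\C$ the norm $\|g\|+|\lambda|$, and give its dual
$E^*\times\C$ the maximum norm. For $f\in B_{X^*}$, the convex set
\[ K_E(f)=\{(x|_E,f(x)):x\in B_X\} \]
has the support function $(g,\lambda)\mapsto\|g+\lambda f\|$. These
functions are 1-Lipschitz. So if they converge pointwise along a net or
a filter, they converge uniformly on the unit ball of $E\times\C$, and
the sets $K_E(f)$ converge in the Hausdorff distance.

In Lemmas \ref{lem:measure}--\ref{lem:linear} we assume that $X$ is
complex and that $v(P)=\|P\|$ for every elementary $P$, and we fix
$f_0\in\Omega$. By Zorn's lemma there is a maximal family $\U$ of
nonempty open subsets of $\Omega$ which is closed under finite
intersections and contains all open neighborhoods of $f_0$. By
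maximality, an open set which meets every member of $\U$ belongs to
$\U$. It follows that a bounded lower semicontinuous function $\varphi$
on $\Omega$ converges along $\U$ to
$\gamma=\inf_{U\in\U}\sup_U\varphi$, because each set
$\{\varphi>\gamma-\epsilon\}$ is open and meets every member of $\U$.
Thus we can define
\[ N(g,\lambda)=\lim_{f,\,\U}\|g+\lambda f\|
\qquad(g\in X^*,\ \lambda\in\C). \]
The function $N(\cdot,1)$ is a type on $X^*$ in the sense of Krivine and
Maurey \cite{KM}. Clearly $N$ is a seminorm, and
\begin{equation}\label{eq:N}
N(g,0)=\|g\|,\qquad N(0,\lambda)=|\lambda|,\qquad
N(g,\lambda)\ge\|g+\lambda f_0\|,
\end{equation}
the last by weak-$*$ lower semicontinuity of the norm. By the
Hahn-Banach theorem, the restriction of $N$ to $E\times\C$ is the
support function of the compact convex set
\[ K_E=\{(z,a)\in E^*\times\C:|z(g)+\lambda a|\le N(g,\lambda)
\mbox{ for all } g\in E,\ \lambda\in\C\}, \]
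which lies in $B_{E^*}\times\overline\D$.

In the next proof we localize to a weak-$*$ slice by means of a rank-one
map, as in \cite{LMP,L}. The added multiple of the identity is what
gives control of the coordinate $a$.

\begin{lemma}\label{lem:measure}
For each $(z_0,a_0)\in K_E$ there is a probability measure $\nu$ on
$\{(z,a)\in K_E:|a|=1\}$ such that $\int a\,d\nu=a_0$ and
$\int p(z)\,d\nu=p(z_0)$ for every polynomial $p$ on $E^*$.
\end{lemma}
\begin{proof}
The functions $\psi(z,a)=\re(p(z)+\beta a)$, with $p$ a polynomial and
$\beta\in\C$, form a real vector space containing the constants. By the
Hahn-Banach and Riesz theorems, it is enough to show that each such
$\psi$ attains its maximum $\mu$ over $K_E$ at a point with $|a|=1$.

Let $\kappa$ be a Lipschitz constant of $\psi$ on
$B_{E^*}\times\overline\D$, and let $\epsilon>0$. Choose $U\in\U$ such
that
\begin{equation}\label{eq:U}
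\bigl|\,\|g+\lambda f\|-N(g,\lambda)\bigr|\le\epsilon(\|g\|+|\lambda|)
\qquad(f\in U,\ g\in E,\ \lambda\in\C),
\end{equation}
and choose $y$ and $\alpha$ with $\Omega(y,\alpha)\subset U$. Consider
the elementary polynomials
\[ P_n(x)=(n+p(x|_E))\,y+\beta x. \]
There is $f\in\Omega$ with $f(y)=1$. It lies in $U$, so the Hausdorff
distance between $K_E(f)$ and $K_E$ is at most $\epsilon$. Hence
$v(P_n)=\|P_n\|\ge\sup_{B_X}\re f\circ P_n\ge n+\mu-\kappa\epsilon$. Pick
$x_n\in S_X$ and $f_n\in S_{X^*}$ such that $|f_n(x_n)|=1$,
$s_n=f_n(y)\in[0,1]$ and
\[ |f_n(P_n(x_n))|\ge n+\mu-\kappa\epsilon-1/n. \]
Here $f_n(P_n(x_n))=ns_n+b_n$, where the sequence
$b_n=s_np(x_n|_E)+\beta f_n(x_n)$ is bounded. Therefore $s_n\to1$ and
\[ |ns_n+b_n|=ns_n+\re b_n+o(1)\le n+\psi(x_n|_E,f_n(x_n))+o(1). \]
Thus a cluster point $(z,a)$ of the sequence $(x_n|_E,f_n(x_n))$
satisfies $|a|=1$ and $\psi(z,a)\ge\mu-\kappa\epsilon$.

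Let $W$ be the weak-$*$ closed convex hull of $U$, and let
$W'=\{h\in B_{X^*}:\re h(y)\le1-\alpha\}$. These weak-$*$ compact convex
sets cover $\Omega$. By the Krein-Milman theorem,
$f_n=(1-\theta_n)h_n+\theta_nh_n'$ with $h_n\in W$, $h_n'\in W'$ and
$\theta_n\in[0,1]$. From $s_n\le1-\alpha\theta_n$ we get $\theta_n\to0$,
so $\|f_n-h_n\|\to0$. The upper bound for $\|g+\lambda f\|$ given by
\eqref{eq:U} remains true for $f\in W$. Hence
\[ |z(g)+\lambda a|\le N(g,\lambda)+\epsilon(\|g\|+|\lambda|)
\qquad(g\in E,\ \lambda\in\C), \]
which means that $(z,a)$ is within $\epsilon$ of $K_E$. Letting
$\epsilon\to0$, we obtain the required point by compactness.
\end{proof}

\begin{lemma}\label{lem:disc}
For each $g\in X^*$ there are unique $c(g)\in\C$ and $r(g)\ge0$ such
that
\[ N(g,\lambda)=|\lambda+c(g)|+r(g)\qquad(\lambda\in\C). \]
\end{lemma}
\begin{proof}
Uniqueness is clear, and for existence we may assume $\|g\|=1$. Let
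$E=\C g$. Identifying $z\in E^*$ with $z(g)$, we regard $K_E$ as a subset
of $\overline\D{}^2$. If $K_E=\overline\D{}^2$, then
$N(g,\lambda)=|\lambda|+1$.

Otherwise the connected set $\D^2$ meets both $K_E$ and its complement,
so it contains a boundary point $(z_0,a_0)$ of $K_E$. A supporting
functional at this point gives $(\alpha,\beta)\in\C^2\setminus\{0\}$
with
\[ \re(\alpha z_0+\beta a_0)=N(\alpha g,\beta)=:\rho. \]
Since $|z_0|<1$ and $|a_0|<1$, \eqref{eq:N} shows that neither $\alpha$
nor $\beta$ is zero. Let $\nu$ be given by Lemma~\ref{lem:measure}. As
$|\alpha z+\beta a|\le\rho$ on $K_E$, the equation
$\alpha z+\beta a=\rho$ holds at $(z_0,a_0)$ and on the support of
$\nu$. Consequently
\[ \int a^j\,d\nu=\int\Bigl(\frac{\rho-\alpha z}{\beta}\Bigr)^jd\nu=a_0^j
\qquad(j\ge0). \]
So the image of $\nu$ under the coordinate $a$ is the Poisson measure of
$a_0$, whose support is all of $\T$. It follows that
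$((\rho-\beta\omega)/\alpha,\omega)\in K_E$ for every $\omega\in\T$, and
\[ N(g,\lambda)\ge\max_{\omega\in\T}
\Bigl|\frac\rho\alpha+\Bigl(\lambda-\frac\beta\alpha\Bigr)\omega\Bigr|
=N\Bigl(g,\frac\beta\alpha\Bigr)+\Bigl|\lambda-\frac\beta\alpha\Bigr|. \]
The opposite inequality is the triangle inequality for $N$.
\end{proof}

\begin{lemma}\label{lem:linear}
The function $c:X^*\to\C$ is linear.
\end{lemma}
\begin{proof}
The function $r(g)=\min_\lambda N(g,\lambda)$ is a seminorm dominated by
the norm. By uniqueness, $c(\lambda g)=\lambda c(g)$ for $\lambda\in\C$.
Moreover $c$ is Lipschitz, because
\[ |c(g)-c(h)|=N(g,-c(h))-r(g)\le\|g-h\|+r(h)-r(g)\le2\|g-h\|. \]
Restrict $c$ and $r$ to a finite dimensional subspace $E$ of $X^*$. We
claim that $c$ has a complex linear differential at almost every point
of $E$. Granting this, the Lipschitz function $c$ satisfies the
Cauchy-Riemann equations in the sense of distributions. So it is
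holomorphic on $E$ and, being 1-homogeneous, it is linear there. Since
$E$ is arbitrary, the lemma follows.

By Rademacher's theorem, $c$ and $r$ are real differentiable almost
everywhere on $E$. The differential of a Lipschitz function vanishes
almost everywhere on its zero set. So it suffices to consider a point
$g\in E$ with $c(g)\ne0$ at which both functions are differentiable.
Write
\[ Dc(g)(h)=\xi(h)+\overline{\eta(h)},\qquad Dr(g)(h)=\re z_0(h)
\qquad(h\in E), \]
with $\xi,\eta,z_0\in E^*$. We have to show that $\eta=0$. The
homogeneity of $c$ gives $\xi(g)=c(g)$ and $\eta(g)=0$. Since $r$ is a
seminorm, $z_0(g)=r(g)$ and $|z_0(h)|\le r(h)\le N(h,\lambda)$ for all
$h\in E$ and $\lambda\in\C$. Thus $(z_0,0)\in K_E$. Let $\nu$ be a
measure for this point as in Lemma~\ref{lem:measure}.

Every $(z,a)\in K_E$ satisfies
\[ \re\bigl(z(h)-c(h)a\bigr)\le N(h,-c(h))=r(h)\qquad(h\in E). \]
For $h=g$ the $\nu$-integral of the left side is $r(g)$. Hence equality
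holds at $h=g$ whenever $(z,a)$ is in the support of $\nu$. For such
$(z,a)$ the two sides have the same differential at $g$, that is,
\[ z-z_0=a\,\xi+\bar a\,\eta. \]
Now fix $h\in E$ and integrate the polynomial
$z\mapsto(z-z_0)(g)\cdot(z-z_0)(h)$, which vanishes at $z_0$. Using
$|a|=1$, we obtain
\[ 0=c(g)\Bigl(\xi(h)\int a^2\,d\nu+\eta(h)\Bigr). \]
The choice $h=g$ gives $\int a^2\,d\nu=0$, and then $\eta(h)=0$ for all
$h\in E$.
\end{proof}

For the converse direction we use a theorem of Davie and Gamelin
\cite{DG}. Each scalar polynomial $q$ on $X$ has a canonical extension to
a polynomial $\hat q$ on $X^{**}$, the Aron-Berner extension, and for
each $z\in B_{X^{**}}$ there is a net $(x_\tau)$ in $B_X$ such that
$q(x_\tau)\to\hat q(z)$ for all $q$.

\begin{lemma}\label{lem:atom}
Let $X$ be any complex Banach space and let $f$ be an atom. Then
$|f(P(x))|\le v(P)$ for every polynomial $P:X\to X$ and every
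$x\in B_X$.
\end{lemma}
\begin{proof}
Put $q=f\circ P$ and $z_\lambda=x+(\lambda-f(x))e_f$. For $|\lambda|\le1$
we have $z_\lambda\in B_{X^{**}}$, since
$z_\lambda(g)=(g-e_f(g)f)(x)+\lambda e_f(g)$. As $z_{f(x)}=x$, the
maximum modulus principle gives $\omega\in\T$ with
$|\hat q(z_\omega)|\ge|q(x)|$. Take a net $(x_\tau)$ in $B_X$ with
$q(x_\tau)\to\hat q(z_\omega)$ and $f(x_\tau)\to z_\omega(f)=\omega$.
Lemma~\ref{lem:bpb} shows that $|\hat q(z_\omega)|\le v(P)$.
\end{proof}

\begin{theorem}\label{thm:complex}
For a complex Banach space $X$, the following conditions are equivalent,
and both hold if $n^{(2)}(X)=1$.
\begin{enumerate}
\item $v(P)=\|P\|$ for every elementary polynomial $P$.
\item Every extreme point of $B_{X^*}$ is an atom or is diffuse.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, $n^{(2)}(X)=1$ implies (1).

Assume (1). Fix $f_0\in\Omega$, and let $\U$, $N$, $c$ and $r$ be as
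above. Note that $\|g\|=N(g,0)=|c(g)|+r(g)$. If $c=0$, then
$N(g,1)=\|g\|+1$ for all $g$. Choosing one point from each member of
$\U$, we get a net which shows that $f_0$ is diffuse.

Suppose that $c\ne0$. By \eqref{eq:N},
$\|g-c(g)f_0\|\le N(g,-c(g))=\|g\|-|c(g)|$. Together with the triangle
inequality this gives
\begin{equation}\label{eq:split}
\|g\|=|c(g)|+\|g-c(g)f_0\|\qquad(g\in X^*).
\end{equation}
Taking $g=f_0$, we see that $s=c(f_0)$ lies in $[0,1]$. Given $g$, put
$g_0=g$ and $g_{j+1}=g_j-c(g_j)f_0$. Then $c(g_j)=(1-s)^jc(g)$. With
$\sigma_n=\sum_{j=0}^{n-1}(1-s)^j$, repeated use of \eqref{eq:split}
yields
\[ \|g\|=\sigma_n|c(g)|+\|g-\sigma_nc(g)f_0\|. \]
Since $c\ne0$, the sequence $(\sigma_n)$ is bounded. So $s>0$ and
$\sigma_n\to1/s$. In view of Lemma~\ref{lem:linear}, $f_0$ is an atom
with $e_{f_0}=c/s$. This proves (2).

Assume (2). Let $P$ be as in \eqref{eq:elem}, and let $x\in B_X$ and
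$f\in\Omega$. We must show that $|f(P(x))|\le v(P)$. For an atom this is
Lemma~\ref{lem:atom}. Let $f$ be diffuse, with a net $(f_\tau)$ as in
the definition. By convexity there is $\omega\in\T$ such that
$b=p_0(x|_E)\omega+\sum_ip_i(x|_E)f(y_i)$ satisfies $|b|\ge|f(P(x))|$.
The support functions of the sets $K_E(f_\tau)$ converge to
$\|g\|+|\lambda|$, so these sets converge to
$B_{E^*}\times\overline\D$. Hence there are $u_\tau\in B_X$ with
$u_\tau|_E\to x|_E$ and $f_\tau(u_\tau)\to\omega$. Then
$f_\tau(P(u_\tau))\to b$, and Lemma~\ref{lem:bpb} gives $|b|\le v(P)$.
\end{proof}

We can now identify the spaces with $n^{(k)}(X)=1$ in several large
classes. Following \cite{AKMMS}, $B_X$ is called {\bf slicely countably
determined} if there is a sequence $(S_n)$ of slices of $B_X$ such that
every slice of $B_X$ contains some $S_n$. We say that {\bf the atoms are
norming} if $\|x\|=\sup\{|f(x)|:f\mbox{ is an atom}\}$ for all $x\in X$.
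This is a form of Werner's notion of a nicely embedded space \cite{W}.
The arguments for part (b) below are adapted from those used for the
Daugavet property in \cite{KSSW,AKMMS}.

\begin{theorem}\label{thm:class}
Let $X$ be a real or complex Banach space and let $k\ge2$.
\begin{enumerate}
\item[(a)] Suppose that some convex combination of slices of $B_X$ has
diameter less than 2, as is the case if $X$ has the Radon-Nikod\'ym
property. Then $n^{(k)}(X)=1$ if and only if $X$ is isometric to $\R$ or
to a complex space $\ell_\infty^m$.
\item[(b)] Suppose that $X$ contains no isomorphic copy of $\ell_1$, or
that $B_X$ is slicely countably determined. Then $n^{(k)}(X)=1$ if and
only if either $X=\R$, or $X$ is complex and the atoms are norming.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly $n^{(k)}(\R)=1$. The other ``if'' statements follow from
Lemma~\ref{lem:atom}, the coordinate functionals of $\ell_\infty^m$ being
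atoms. From now on let $n^{(k)}(X)=1$, so that $n^{(2)}(X)=1$, and assume
that $X\ne\R$. By Theorems~\ref{thm:real} and~\ref{thm:complex}, every
point of $\Omega$ is an atom or is diffuse, and in the real case every
point is diffuse.

(a) Let $f_1,\dots,f_m$ be pairwise nonproportional atoms, and put
$e_i=e_{f_i}$. An extreme point of the ball of an $\ell_1$-sum lies in
one of the summands, so $e_i(f_j)=0$ for $i\ne j$. By induction,
\begin{equation}\label{eq:atoms}
\|g\|=\sum_{i=1}^m|e_i(g)|+\Bigl\|g-\sum_{i=1}^me_i(g)f_i\Bigr\|
\qquad(g\in X^*).
\end{equation}
If there is an infinite sequence $(f_n)$ of such atoms, then
$e_n(g)\to0$ for every $g$, and
\[ \|g+f_n\|=|1+e_n(g)|+\|g\|-|e_n(g)|\longrightarrow\|g\|+1. \]

We claim that no net $(f_\tau)$ in $S_{X^*}$ satisfies
$\|g+f_\tau\|\to\|g\|+1$ for all $g$. Suppose there were one. Given
finitely many slices $S_i=\{x\in B_X:\re l_i(x)>1-\alpha_i\}$ and
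$0<\epsilon<\min_i\alpha_i$, we could find $f\in S_{X^*}$ with
$\|l_i\pm f\|>2-\epsilon$ for all $i$. This provides $x_i^\pm\in S_i$
with $\pm\re f(x_i^\pm)>1-\epsilon$. Every convex combination of slices
would then have diameter 2, contrary to the hypothesis.

So there are no diffuse points, and there are only finitely many atoms
up to scalar multiples. Thus $X$ is complex and, by the Krein-Milman
theorem, $X^*$ is spanned by pairwise nonproportional atoms
$f_1,\dots,f_m$. Now \eqref{eq:atoms} shows that $X^*=\ell_1^m$
isometrically.

(b) Suppose that the conclusion fails. Then some nonempty open set
$V\subset\Omega$ consists of diffuse points. Indeed, in the real case we
take $V=\Omega$. In the complex case there are $y\in S_X$ and
$0<\alpha<1$ with $|f(y)|\le1-\alpha$ for all atoms $f$, and we take
$V=\Omega(y,\alpha)$. The set $V$ has the following property.
\begin{itemize}
\item[$(*)$] For each nonempty open $U\subset V$, each slice $S$ of
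$B_X$ and each $\theta=\pm1$, there are $f\in U$ and a slice
$S'\subset S$ on which $\theta\re f>1/2$.
\end{itemize}
To see this, we may assume that $S=\{x\in B_X:\re l(x)>1-\gamma\}$ with
$\|l\|=1$ and $\gamma<1/2$. As $U$ contains a diffuse point, there is
$f\in U$ with $\|l+\theta f\|>2-\gamma$. We take
$S'=\{x\in B_X:\re(l+\theta f)(x)>2-\gamma\}$.

Next we construct a sequence $(x_n)$ in $B_X$ such that all the open
sets
\[ \{f\in V:\theta_j\re f(x_j)>1/2\mbox{ for }1\le j\le n\},
\qquad\theta_1,\dots,\theta_n=\pm1, \]
are nonempty. Given $x_1,\dots,x_n$, where $n\ge0$, apply $(*)$ in turn
to each of these $2^n$ sets with each of the two signs, always starting
from the slice found in the previous application. Any point of the last
slice serves as $x_{n+1}$. We get
$\|\sum a_jx_j\|\ge\frac12\sum|a_j|$ for real $a_j$, so $(x_n)$ has no
weakly Cauchy subsequence. By Rosenthal's theorem \cite{R} and its
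complex version \cite{D}, $X$ contains $\ell_1$.

Finally, let $(S_n)$ be any sequence of slices of $B_X$. By $(*)$ we can
choose inductively $u_n\in S_n$ such that the sets
$\{f\in V:\re f(u_j)>1/2\mbox{ for }j\le n\}$ are nonempty. By weak-$*$
compactness there is $f\in B_{X^*}$ with $\re f(u_n)\ge1/2$ for all $n$.
The slice $\{x\in B_X:\re f(x)<0\}$ contains no $S_n$, so $B_X$ is not
slicely countably determined. Both hypotheses of (b) are thus
contradicted.
\end{proof}

A closed subspace $J$ of $X$ is an {\bf $M$-ideal} if its annihilator is
an $L$-summand of $X^*$. It is known that an $M$-ideal containing no copy
of $c_0$ is an $M$-summand, which means that $X=J\oplus_\infty J'$ for
some closed subspace $J'$; see \cite[Section~II.4]{HWW}.

\begin{corollary}
Let $n^{(2)}(X)=1$. If $X$ is complex and contains no copy of $c_0$, then
$X=\ell_\infty^m\oplus_\infty Y$, where $m\ge0$ and $Y$ is zero or has
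the Daugavet property. Over either field, if $X$ is infinite dimensional
then it contains a copy of $c_0$ or of $\ell_1$.
\end{corollary}
\begin{proof}
Let $X$ be complex and contain no copy of $c_0$. The kernel of an atom
$f$ is an $M$-ideal, so $X=\C x_f\oplus_\infty\ker f$ for some
$x_f\in S_X$. Every point of $\Omega$ which is not a multiple of $f$
vanishes at $x_f$. Hence, for pairwise nonproportional atoms
$f_1,\dots,f_m$, we have $X=\ell_\infty^m\oplus_\infty Y$, where the
vectors $x_{f_i}$ form the unit vector basis of $\ell_\infty^m$ and
$Y=\bigcap_i\ker f_i$. Infinitely many such atoms would produce a copy of
$c_0$, so we may assume that every atom is a multiple of some $f_i$.

Write $X^*=\ell_1^m\oplus_1Y^*$. Let $y\in S_Y$ and $l\in S_{Y^*}$, and
choose $f\in\Omega$ with $f(y)=1$. Then $f$ is not an atom, so it is
diffuse. The corresponding net satisfies $f_\tau(y)\to1$, and therefore
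it lies eventually in $Y^*$. For the operator $T=l(\cdot)y$ on $Y$ we get
$\|\Id+T\|\ge\lim_\tau\|f_\tau+f_\tau(y)l\|=2$. This proves the first
assertion. The second follows from it and from Theorem~\ref{thm:real},
since a space with the Daugavet property contains $\ell_1$ \cite{KSSW}.
\end{proof}

We close by noting the limits of these results. In a general Banach
space the conclusions of Theorems~\ref{thm:real} and~\ref{thm:complex}
are necessary for $n^{(2)}(X)=1$ but not sufficient. For example,
$C([0,1],\ell_2)$ has the Daugavet property, so all extreme points of its
dual ball are diffuse, and yet its numerical index is less than 1 (see
\cite{KMP}). Theorem~\ref{thm:real} reduces the question of \cite{KMP} on
real spaces to spaces with the Daugavet property, and we do not treat
that case here. Finally, we do not claim that the exponent $1/15$ is
optimal.

\end{document}
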